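\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spn}{span}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}

\title{The Szlenk index and $\ell_p$-generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang, Zhang, Xu and Liu [arXiv:2611.34164, Theorem~1] showed that, for $1<p\le2$, a Banach space generated by a $p$-uniformly smooth space is generated by $\ell_p(\Gamma)$. We characterize $\ell_p(\Gamma)$-generation at every density and for all $1<p\le\infty$, with $c_0(\Gamma)$ at the endpoint. A space has this property exactly when it is weakly Lindel\"of determined and is generated by a space with $q$-summable Szlenk index, $1/p+1/q=1$. We also determine what happens when smoothness is assumed only along a linearly dense set. At density $\aleph_n$ the best generating exponent is then the conjugate of $nq$, and at density $\aleph_\omega$ there may be no superreflexive generator. Finally, at every density, a strongly uniformly G\^ateaux smooth renorming exists if and only if there is a uniformly weakly null Markushevich basis.
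\end{abstract}

\noindent\textbf{Keywords:} Banach space generation, Szlenk index, modulus of smoothness, Markushevich basis.

\noindent\textbf{MSC:} 46B26, 46B20, 46B03.

\section{Introduction}

We say that $Y$ \emph{generates} $X$ when some bounded operator $Y\to X$ has dense range. Scalars are real or complex. Throughout, $1<p\le\infty$ and $1/p+1/q=1$, and $\ell_p(\Gamma)$ stands for $c_0(\Gamma)$ when $p=\infty$. A family $(x_\gamma)$ has an \emph{upper $\ell_p$-estimate} if $\|\sum a_\gamma x_\gamma\|\le C\|a\|_p$ for all finitely supported $a$. Equivalently, $\sum|f(x_\gamma)|^q\le C^q$ for all $f\in B_{X^*}$.

A set $\Gamma\subset X$ \emph{countably supports} $X^*$ if each functional vanishes at all but countably many of its points. The space $X$ is \emph{weakly Lindel\"of determined} (WLD) if it has a Markushevich basis (M-basis) with this property. In that case every M-basis has the property, and $(B_{X^*},w^*)$ is Fr\'echet--Urysohn. The class of WLD spaces contains the weakly compactly generated (WCG) spaces and is stable under closed subspaces; see \cite[Chapter~5]{HMVZ}.

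For a nonempty bounded set $M\subset X$ put $|f|_M=\sup_{x\in M}|f(x)|$. If $L\subset X^*$ is weak$^*$ compact, $s^M_\eps L$ is the weak$^*$ compact set of those $f\in L$ whose relative weak$^*$ neighbourhoods in $L$ all have $|\cdot|_M$-diameter greater than $\eps$. We say that $M$ has \emph{$q$-summable Szlenk index} if, for some $C$,
\begin{equation}\label{eq:summable}
 s^M_{\eps_1}\cdots s^M_{\eps_k}B_{X^*}\ne\emptyset
 \quad\Longrightarrow\quad \sum_{i=1}^k\eps_i^q\le C^q .
\end{equation}
It has \emph{finite Szlenk indices} if for each $\eps>0$ some finite iterate $(s^M_\eps)^NB_{X^*}$ is empty. Taking $M=B_X$ gives the usual notions for the space $X$, as in \cite{CFL}.

For $1<p\le 2$, Fabian, Godefroy, H\'ajek and Zizler \cite[Theorem~2]{FGHZ} showed that a space of density $\aleph_1$ is $\ell_p(\Gamma)$-generated as soon as it has a generator with modulus of smoothness of power type $p$. Fang, Zhang, Xu and Liu \cite[Theorem~1]{FZXL} removed the density restriction, which solved \cite[Problem~291]{GMZ}. That hypothesis is not available for $p>2$. Fabian, Gonz\'alez and Zizler \cite{FGZ} treated all exponents by asymptotic conditions, but only at density $\aleph_1$. Our first result covers all exponents and all densities.

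\begin{theorem}\label{thm:main}
For $1<p\le\infty$ and a nonzero Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is WLD and is generated by a Banach space with $q$-summable Szlenk index.
\item[(ii)] $X$ is generated by $\ell_p(\Gamma)$, where $|\Gamma|=\dens X$.
\item[(iii)] $X$ has an M-basis with an upper $\ell_p$-estimate.
\end{enumerate}
\end{theorem}

A space with modulus of smoothness of power type $p$ is reflexive and has $q$-summable Szlenk index (Lemma~\ref{lem:szlenk}). Hence Theorem~\ref{thm:main} contains \cite[Theorem~1]{FZXL}. It also applies to every $p$-asymptotically uniformly smooth generator \cite[Section~3]{CFL}, and the generator need not be reflexive or WLD. The assumption that $X$ is WLD cannot be omitted. Indeed, the twisted sum of $c_0$ and $c_0(\mathfrak c)$ from \cite{JL} is not WCG, yet it has summable Szlenk index by \cite[Theorem~C]{CFL}.

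One would like to dispense with the generator and assume smoothness only in a linearly dense set of directions in $X$. For a bounded set $M\subset X$ let
\[
 \rho_M(t)=\sup\Big\{\tfrac12\big(\|x+ty\|+\|x-ty\|\big)-1:\ \|x\|=1,\ y\in M\Big\}.
\]
For $p\le2$, the norm is \emph{$p$-smooth along $M$} if $\rho_M(t)=O(t^p)$ as $t\downarrow0$. It is \emph{strongly uniformly G\^ateaux smooth} if $\rho_M(t)=o(t)$ for some bounded linearly dense $M$. A space with such a norm is WCG \cite[Theorem~1]{FGHZ}; in the complex case apply this to $M\cup iM$. Following \cite{FGZ}, we call $M$ \emph{asymptotically $p$-flat} if there is $c>0$ such that
\begin{equation}\label{eq:flat}
 \limsup_k\|f+f_k\|^q\ge\|f\|^q+c\limsup_k|f_k|_M^q
\end{equation}
for every $f\in X^*$ and every weak$^*$ null sequence $(f_k)$. A WCG Asplund space of density $\aleph_1$ with a linearly dense set of this kind is $\ell_p(\Gamma)$-generated \cite[Theorem~5]{FGZ}. As recalled in \cite{FZXL}, smoothness of order two along a linearly dense set appears as a criterion for Hilbert generation in \cite[Theorem~24]{FMZ}. It turns out that conditions on a set lose strength at each cardinal $\aleph_n$, and the loss can be computed exactly.

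\begin{theorem}\label{thm:sets}
Let $1<p\le\infty$. For an integer $n\ge1$ define $p_n$ by $1/p_n+1/(nq)=1$.
\begin{enumerate}
\item[(a)] Let $X$ be a WLD space with $\dens X\le\aleph_n$, and let $M\subset X$ be a bounded linearly dense set with $q$-summable Szlenk index. Then $X$ is $\ell_{p_n}(\Gamma)$-generated. The condition on $M$ holds if $M$ is asymptotically $p$-flat, and also if $p\le2$ and the norm is $p$-smooth along $M$.
\item[(b)] For each infinite cardinal $\kappa$ there is a WCG Asplund space $U_\kappa$ of density $\kappa$ with a linearly dense asymptotically $p$-flat set. If $p\le2$, there is also a space $V_\kappa$ of density $\kappa$ whose norm is $p$-smooth along a bounded linearly dense set. When $\kappa\ge\aleph_n$, neither space is generated by any $\ell_r(\Gamma)$ with $p_n<r\le\infty$.
\end{enumerate}
\end{theorem}

In particular, \cite[Theorem~5]{FGZ} fails at density $\aleph_2$ for every $p$. The estimate $\rho_M(t)=O(t^2)$ on a linearly dense set implies Hilbert generation at density $\aleph_1$, but at density $\aleph_2$ the best exponent it guarantees is $4/3$.

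Without a power type, the dependence on density disappears. A bounded set $\Gamma$ is \emph{uniformly weakly null} \cite{GR} if $\sup_{f\in B_{X^*}}\#\{\gamma\in\Gamma:|f(\gamma)|>\eps\}<\infty$ for each $\eps>0$. Strongly uniformly G\^ateaux smooth spaces of density $\aleph_1$ were characterized by such sets in \cite{FGHZ}; see also \cite{FGMZ}. We remove the density restriction and add an asymptotic condition.

\begin{theorem}\label{thm:sug}
For a nonzero Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has an equivalent strongly uniformly G\^ateaux smooth norm.
\item[(ii)] $X$ is WLD and contains a bounded linearly dense set with finite Szlenk indices.
\item[(iii)] $X$ has a uniformly weakly null M-basis.
\end{enumerate}
\end{theorem}

The proofs use projectional resolutions, constructed by closing off in the tradition of \cite{AL}. The induction on density in Theorem~\ref{thm:main}, with a rescaling at each step, is taken from \cite{FZXL}. The new ingredient is that the projections are chosen to preserve all finite Szlenk derivatives. Each large increment of a functional then costs one derivation, and no renorming is needed. For Theorem~\ref{thm:sug} we record the depth of each vector in the iterated resolution, a device that goes back to Davies \cite{Davies}. The examples combine a polarized partition relation with averaging over the Cantor group.

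\section{Coordinate projections and Szlenk derivations}\label{sec:proj}

We begin by deducing Szlenk estimates from smoothness. The arguments are standard.

\begin{lemma}\label{lem:szlenk}
Let $M\subset X$ be bounded.
\begin{enumerate}
\item[(a)] If $\rho_M(t)=o(t)$, then $M$ has finite Szlenk indices. If $p\le 2$ and $\rho_M(t)=O(t^p)$, then $M$ has $q$-summable Szlenk index.
\item[(b)] If $X$ is WLD and $M$ is asymptotically $p$-flat, then $M$ has $q$-summable Szlenk index.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\delta(\eps)=\sup_{t>0}(t\eps/2-\rho_M(t))$. Let $0\le a\le1$ and $g,h\in aB_{X^*}$. For $\|x\|=1$, $y\in M$ and $|\theta|=1$,
\[
 \operatorname{Re}\theta\big[(g+h)(x)+t(g-h)(y)\big]
 \le a\big(\|x+ty\|+\|x-ty\|\big)\le 2a+2\rho_M(t).
\]
So $\|(g+h)/2\|\le a-\delta(\eps)$ whenever $|g-h|_M>\eps$. Every convex weak$^*$ neighbourhood of a point $f\in s^M_\eps(aB_{X^*})$ contains such a midpoint, and hence $\|f\|\le a-\delta(\eps)$. The premise of \eqref{eq:summable} therefore implies $\sum\delta(\eps_i)\le1$. In the first case $\delta(\eps)>0$ for all $\eps>0$. In the second, $\rho_M(t)\le Ct^p$ for all $t>0$, because $\rho_M$ grows at most linearly. This gives $\delta(\eps)\ge c\eps^q$.

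(b) A point $f\in s^M_\eps L$ lies in the weak$^*$ closure of $\{g\in L:|g-f|_M>\eps/2\}$, so it is the limit of a sequence from this set. By \eqref{eq:flat}, $\|f\|^q\le\sup_{g\in L}\|g\|^q-c(\eps/2)^q$. Iterating, the premise of \eqref{eq:summable} implies $c\sum(\eps_i/2)^q\le1$.
\end{proof}

Now fix a linearly dense set $\Gamma\subset X$ that countably supports $X^*$, and regard functionals as functions on $\Gamma$. Fix also a bounded set $K\subset X$ and a countable family $\cL$ of weak$^*$ compact sets that contains $B_{X^*}$ and is stable under $s^K_\eps$ for rational $\eps>0$. Any countably many weak$^*$ compact sets lie in a smallest such family, which we say they generate.

For finite $F\subset\Gamma$, an \emph{$F$-cylinder} is a set $\{f\in X^*:f(\gamma)\in I_\gamma\text{ for }\gamma\in F\}$, where the $I_\gamma$ belong to a fixed countable base of the scalar field. Cylinders give a base for the weak$^*$ topology on bounded sets. For each $L\in\cL$ and each cylinder $V$, choose a countable set $D(L,V)\subset L\cap V$ with the same $|\cdot|_K$-diameter as $L\cap V$, and nonempty if $L\cap V$ is nonempty. Call $A\subset\Gamma$ \emph{saturated} if the members of $D(L,V)$ vanish off $A$ whenever $L\in\cL$ and $V$ is an $F$-cylinder with $F\subset A$.

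The set $\Gamma$ is saturated, and so are intersections and increasing unions of saturated sets. Each finite $F$ imposes countably many requirements. Therefore the smallest saturated set containing a given set $S$ has cardinality at most $|S|+\aleph_0$.

\begin{lemma}\label{lem:sat}
Let $A$ be saturated and $f\in L\in\cL$.
\begin{enumerate}
\item[(a)] The function $f1_A$ is a functional belonging to $L$.
\item[(b)] If $|f-f1_A|_K>\eps$, then $f1_A\in s^K_\eps L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each finite $F\subset A$ and each $F$-cylinder $V\ni f$, the set $D(L,V)$ is nonempty and its members vanish off $A$. Thus $f1_A$ lies in the pointwise closure of $L$, and $L$ is pointwise compact.

(b) Let $U$ be a cylinder containing $f1_A$, and let $V$ be obtained from $U$ by dropping the conditions on coordinates outside $A$. The dropped conditions are satisfied by every functional that vanishes off $A$. Hence $D(L,V)\subset L\cap U$. Since $L\cap V$ contains both $f$ and $f1_A$, the set $D(L,V)$ has diameter greater than $\eps$. So does $L\cap U$.
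\end{proof}

Let $A=\{\gamma_\beta:\beta<\kappa\}$ be a saturated set of uncountable cardinality $\kappa$. Put $A_0=\emptyset$, and for $0<\alpha\le\kappa$ let $A_\alpha$ be the smallest saturated set containing $\{\gamma_\beta:\beta<\alpha\}$. This chain is increasing and continuous at limits, $A_\kappa=A$, and $|A_\alpha|<\kappa$ for $\alpha<\kappa$. The \emph{blocks} $\Delta_\alpha=A_{\alpha+1}\setminus A_\alpha$, $\alpha<\kappa$, form a partition of $A$. By Lemma~\ref{lem:sat}(a), $f1_{\Delta_\alpha}\in X^*$ for every $f\in X^*$. We write
\[
 d_\alpha(f)=|f1_{\Delta_\alpha}|_K .
\]

\begin{lemma}\label{lem:blocks}
Let $f\in L\in\cL$. Then $d_0(f)\le\sup_{g\in L}|g|_K$. If $0<\alpha_1<\dots<\alpha_k<\kappa$ and $0<\eps_i<d_{\alpha_i}(f)$ for each $i$, then $s^K_{\eps_1}\cdots s^K_{\eps_k}L\ne\emptyset$.
\end{lemma}

\begin{proof}
Write $f_\alpha=f1_{A_\alpha}$. Lemma~\ref{lem:sat}(a) gives $f_\alpha\in L$ for $\alpha>0$, which proves the first claim. For the second, we may increase the $\eps_i$ slightly and assume that they are rational. Suppose that $f_{\alpha_i+1}\in L'\in\cL$. Part (b) of Lemma~\ref{lem:sat}, applied to $A_{\alpha_i}$, gives $f_{\alpha_i}\in s^K_{\eps_i}L'$. This set belongs to $\cL$, so by part (a) it contains $f_\beta$ for all $0<\beta\le\alpha_i$. If $i>1$, it contains in particular $f_{\alpha_{i-1}+1}$. Start with $i=k$ and $L'=L$, and descend to $i=1$.
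\end{proof}

The same construction places an M-basis inside a prescribed generating set. Resolutions adapted to a given convex set are a known tool; compare \cite{FGMZ}.

\begin{lemma}\label{lem:basis}
Let $X$ be WLD, and let $K\subset X$ be closed, bounded, absolutely convex and linearly dense. Then $X$ has an M-basis contained in $K$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be any M-basis, and let $\cL$ be generated by the sets
\begin{equation}\label{eq:Lm}
 L_m=\{f\in mB_{X^*}:|f|_K\le1\},\qquad m\ge1 .
\end{equation}
For $\Delta\subset\Gamma$ define $P_\Delta$ on $\spn\Gamma$ by $P_\Delta\gamma=1_\Delta(\gamma)\gamma$. If $A$ is saturated, Lemma~\ref{lem:sat}(a) shows that $f\mapsto f1_A$ is contractive both for the dual norm and for $|\cdot|_K$. Hence $P_A$ extends to a contractive projection on $X$, and $P_AK\subset K$ by the bipolar theorem.

Let $Z=\spn K$, and let $\mathcal D$ consist of the sets $\Delta$ for which $P_\Delta$ extends to a bounded operator with $P_\Delta Z\subset Z$. This family is stable under differences, since $P_{\Delta\setminus\Delta'}=P_\Delta(I-P_{\Delta'})$. By induction on cardinality, every saturated set $A$ can be partitioned into countable members of $\mathcal D$. Indeed, for uncountable $A$, partition each $A_{\alpha+1}$ in this way and remove $A_\alpha$ from the pieces.

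Take such a partition of $\Gamma$. For each piece $\Delta$, the space $P_\Delta X$ is separable and $Z\cap P_\Delta X$ is dense in it. By Markushevich's theorem \cite[Chapter~1]{HMVZ}, $P_\Delta X$ has an M-basis inside $Z$. Rescale its vectors into $K$ and compose its coordinate functionals with $P_\Delta$. The union of these systems is biorthogonal and linearly dense. It is total, because a vector annihilated by every $P_\Delta$ has all its $\Gamma$-coordinates equal to zero.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(iii). Let $T:Y\to X$ have dense range, where $B_Y$ satisfies \eqref{eq:summable} with constant $C$. Put $K=\overline{TB_Y}$, so that $|f|_K=\|T^*f\|$. Choose an M-basis $\Gamma\subset K$ by Lemma~\ref{lem:basis}, and let $\cL$ be generated by the sets \eqref{eq:Lm}.

The operator $T^*$ is injective. It therefore maps $L_m$ weak$^*$ homeomorphically onto a subset of $B_{Y^*}$, and it carries $|\cdot|_K$ to the norm of $Y^*$. Consequently, for every $m$,
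\begin{equation}\label{eq:inner}
 s^K_{\eps_1}\cdots s^K_{\eps_k}L_m\ne\emptyset
 \quad\Longrightarrow\quad\sum_{i=1}^k\eps_i^q\le C^q .
\end{equation}
For $f\ne0$, the functional $f/|f|_K$ belongs to some $L_m$. By Lemma~\ref{lem:blocks}, the blocks of any uncountable saturated set thus satisfy
\begin{equation}\label{eq:variation}
 \sum_\alpha d_\alpha(f)^q\le D|f|_K^q\qquad(f\in X^*),\qquad D=1+C^q .
\end{equation}

We show by induction on $|A|$ that every saturated set $A$ carries a weight $u:A\to(0,\infty)$ with
\begin{equation}\label{eq:weight}
 \sum_{\gamma\in A}u(\gamma)|f(\gamma)|^q\le|f|_K^q\qquad(f\in X^*).
\end{equation}
For countable $A$, any weight of sum at most $1$ will do, since $A\subset K$. For uncountable $A$, let $u_\alpha$ be a weight for $A_{\alpha+1}$, and put $u=u_\alpha/D$ on $\Delta_\alpha$. Apply the inequality for $u_\alpha$ to the functional $f1_{\Delta_\alpha}$. Together with \eqref{eq:variation} this gives
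\[
 \sum_{\gamma\in A}u(\gamma)|f(\gamma)|^q
 =\frac1D\sum_\alpha\sum_{\gamma\in\Delta_\alpha}u_\alpha(\gamma)|f(\gamma)|^q
 \le\frac1D\sum_\alpha d_\alpha(f)^q\le|f|_K^q .
\]
Now take $A=\Gamma$. Since $|f|_K\le\|T\|\|f\|$, the M-basis $(u(\gamma)^{1/q}\gamma)_{\gamma\in\Gamma}$ has an upper $\ell_p$-estimate.

(iii)$\Rightarrow$(ii). Map the unit vectors of $\ell_p(\Gamma)$ to the vectors of the basis. An M-basis of an infinite-dimensional space has cardinality $\dens X$. In finite dimensions, add countably many coordinates and map them to zero.

(ii)$\Rightarrow$(i). The space $\ell_p(\Gamma)$ is WCG, and hence so is $X$. In the dual $\ell_q(\Gamma)$, inequality \eqref{eq:flat} holds with $M=B_{\ell_p(\Gamma)}$ and $c=1$. Lemma~\ref{lem:szlenk}(b) applies.
\end{proof}

The generator was used only to obtain \eqref{eq:inner}. By the proof of Lemma~\ref{lem:szlenk}(b), that estimate also holds if $K$ satisfies \eqref{eq:flat} with $|\cdot|_K$ in place of the dual norm. An inner flatness condition of this kind is studied in \cite{FGZ} at density $\aleph_1$, and we see that it gives $\ell_p(\Gamma)$-generation of a WLD space at every density. Under \eqref{eq:summable} alone, the right-hand side of \eqref{eq:variation} involves $\|f\|$ instead of $|f|_K$, and a different induction is needed.

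\begin{proof}[Proof of Theorem~\ref{thm:sets}(a)]
The last assertion is Lemma~\ref{lem:szlenk}. Let $K$ be the closed absolutely convex hull of $M$, so that $|\cdot|_K=|\cdot|_M$, and put $R=\sup_{x\in K}\|x\|$. Choose an M-basis $\Gamma\subset K$, and let $\cL$ be generated by $B_{X^*}$. By \eqref{eq:summable} and Lemma~\ref{lem:blocks}, the blocks of any uncountable saturated set satisfy
\[
 \sum_\alpha d_\alpha(f)^q\le D:=R^q+C^q\qquad(f\in B_{X^*}).
\]
Moreover $|f(\gamma)|\le d_\alpha(f)$ for $\gamma\in\Delta_\alpha$.

We claim that every saturated set $A$ with $|A|\le\aleph_j$, $j\ge0$, carries a weight $u:A\to(0,\infty)$ with
\[
 \sum_{\gamma\in A}u(\gamma)|f(\gamma)|^{jq}\le1\qquad(f\in B_{X^*}),
\]
where $0^0=1$. For countable $A$, take a weight of sum at most $R^{-jq}$. This settles $j=0$. If $j\ge1$ and $A$ is uncountable, then $|A_{\alpha+1}|\le\aleph_{j-1}$ for every $\alpha$. Let $u_\alpha$ be the weight on $A_{\alpha+1}$ given by the case $j-1$, and put $u=u_\alpha/D$ on $\Delta_\alpha$. Then
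\[
 \sum_{\gamma\in A}u(\gamma)|f(\gamma)|^{jq}
 \le\frac1D\sum_\alpha d_\alpha(f)^q\sum_{\gamma\in\Delta_\alpha}u_\alpha(\gamma)|f(\gamma)|^{(j-1)q}\le1 .
\]
This proves the claim. For $A=\Gamma$ and $j=n$, it says that $(u(\gamma)^{1/(nq)}\gamma)_{\gamma\in\Gamma}$ has an upper $\ell_{p_n}$-estimate.
\end{proof}

Part (b) is proved in Section~\ref{sec:sharp}.

\begin{proof}[Proof of Theorem~\ref{thm:sug}]
(i)$\Rightarrow$(ii). The space is WCG by \cite[Theorem~1]{FGHZ}, and Lemma~\ref{lem:szlenk}(a) applies.

(ii)$\Rightarrow$(iii). Define $K$, $R$, $\Gamma$ and $\cL$ as in the preceding proof. Choose $N(\eps)\ge1$ with $(s^K_\eps)^{N(\eps)}B_{X^*}=\emptyset$. By Lemma~\ref{lem:blocks}, for $f\in B_{X^*}$ at most $N(\eps)$ blocks of an uncountable saturated set satisfy $d_\alpha(f)>\eps$.

We show by induction on $|A|$ that every saturated set $A$ admits a map $h:A\to\{0,1,2,\dots\}$ such that
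\begin{equation}\label{eq:depth}
 \#\{\gamma\in A:h(\gamma)=k,\ |f(\gamma)|>\eps\}\le N(\eps)^k
\end{equation}
for all $k\ge0$, $\eps>0$ and $f\in B_{X^*}$. For countable $A$, take $h$ injective. Otherwise let $h_\alpha$ be the map for $A_{\alpha+1}$, and put $h=h_\alpha+1$ on $\Delta_\alpha$. The set in \eqref{eq:depth} is then empty for $k=0$. For $k\ge1$ it meets at most $N(\eps)$ blocks, each in at most $N(\eps)^{k-1}$ points. This completes the induction.

Take $A=\Gamma$ and replace each $\gamma$ by $\gamma/(h(\gamma)+1)$. A functional $f\in B_{X^*}$ exceeds $\eps$ in modulus on at most $\sum_{k<R/\eps}N(\eps)^k$ of the new vectors.

(iii)$\Rightarrow$(i). This direction is known (see \cite{GR,Raja}), and we include a short argument. Let $\Gamma\subset B_X$ be linearly dense and uniformly weakly null. Choose $N_k\ge1$ so that each $f\in2B_{X^*}$ exceeds $1/k$ in modulus at no more than $N_k$ points of $\Gamma$. Put
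\[
 \varphi(z)=\sum_{k\ge1}2^{-k}N_k^{-1}(|z|-1/k)_+^2,\qquad
 \Phi(f)=\|f\|^2+\sum_{\gamma\in\Gamma}\varphi(f(\gamma)).
\]
The function $\Phi$ is convex, weak$^*$ lower semicontinuous, invariant under unimodular scalars, and at most $8$ on $2B_{X^*}$. Hence $B=\{\Phi\le1\}\subset B_{X^*}$ is the dual ball of an equivalent norm $\|\cdot\|'$.

Since $\varphi$ is strictly convex, for each $\eps>0$ there is $\eta\in(0,1)$ such that $\Phi((f+g)/2)\le1-\eta$ whenever $f,g\in B$ and $|f-g|_\Gamma>\eps$. Convexity and the bound on $2B_{X^*}$ then give $(1+\eta/8)(f+g)/2\in B$. Let $\|x\|'=1$ and $y\in\Gamma$, and choose $f,g\in B$ norming $x+ty$ and $x-ty$. We obtain
\[
 \|x+ty\|'+\|x-ty\|'\le\|f+g\|'+t|f-g|_\Gamma
 \le\max\Big\{2+t\eps,\ \frac{2}{1+\eta/8}+2t\Big\}.
\]
Thus $\rho_\Gamma(t)=o(t)$ for the new norm.
\end{proof}

\section{Consequences}

When the space itself has $q$-summable Szlenk index, the proof of Theorem~\ref{thm:main} applies to a prescribed family of vectors. The case of subspaces of $\ell_p(\omega_1)$ and $c_0(\omega_1)$ in part (a) below is in \cite{FGZ}.

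\begin{corollary}\label{cor:split}
Let $Y$ have $q$-summable Szlenk index.
\begin{enumerate}
\item[(a)] If $Y$ is WLD, each of its closed subspaces is $\ell_p(\Gamma)$-generated for some $\Gamma$.
\item[(b)] Every subset of $Y$ that countably supports $Y^*$ is a countable union of sets with upper $\ell_p$-estimates. In particular, this holds for every M-basis of $Y$ when $Y$ is WLD.
\end{enumerate}
\end{corollary}

\begin{proof}
Summability of the Szlenk index passes to closed subspaces \cite{CFL}, so (a) follows from Theorem~\ref{thm:main}. For (b), after a countable splitting and rescaling we may assume that the given set $\Gamma$ lies in $B_Y$. Let $X=\overline{\spn}\,\Gamma$ and $K=B_X$. The proof of \eqref{eq:weight} used only that $\Gamma\subset K$ is linearly dense and countably supports $X^*$. Each set $\{\gamma:u(\gamma)\ge1/k\}$ therefore has an upper $\ell_p$-estimate.
\end{proof}

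For example, let $\mu$ be a probability measure and $2<r<\infty$. An orthonormal system contained in $L^r(\mu)$ countably supports the dual of $L^r(\mu)$, since $L^2(\mu)$ is dense in that dual. It is therefore a countable union of systems on whose spans the $L^r$ and $L^2$ norms are equivalent.

The next statement strengthens the description of superreflexive generation in \cite[Section~4]{FZXL}.

\begin{corollary}\label{cor:super}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is generated by a superreflexive space.
\item[(ii)] $X$ is WLD and is generated by a space with Szlenk index at most $\omega$.
\item[(iii)] $X$ is $\ell_p(\Gamma)$-generated for some $1<p<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
A superreflexive space is reflexive and has an equivalent uniformly smooth norm \cite{Pisier}. Thus (i) implies (ii) by Lemma~\ref{lem:szlenk}(a). Suppose that $Y$ has Szlenk index at most $\omega$. By submultiplicativity \cite[Section~2]{CFL}, its $\eps$-Szlenk index is at most $C\eps^{-q_0}$ for $0<\eps\le2$, with some $q_0\ge1$. If $s_{\eps_1}\cdots s_{\eps_k}B_{Y^*}\ne\emptyset$, then every $\eps_i$ is at most $2$, and at most $C\eps^{-q_0}$ of them exceed $\eps$. So $Y$ has $q$-summable Szlenk index for all $q>q_0$, and Theorem~\ref{thm:main} gives (iii). Clearly (iii) implies (i).
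\end{proof}

\begin{corollary}\label{cor:omega}
Let $X$ be a WLD space containing a bounded linearly dense set with $q$-summable Szlenk index. Then $X$ is generated by an $\ell_2$-sum of superreflexive spaces. If $\dens X<\aleph_\omega$, it is generated by a superreflexive space. The last statement fails at every density $\kappa\ge\aleph_\omega$.
\end{corollary}

\begin{proof}
In \eqref{eq:depth} we may take $N(\eps)=\lfloor(C/\eps)^q\rfloor+1$. Summation over dyadic values of $\eps$ shows that $\sum_{h(\gamma)=k}|f(\gamma)|^{kq+2}$ is bounded on $B_{X^*}$ for each $k$. Hence the level set $\{h=k\}$ has an upper $\ell_{r_k}$-estimate, where $r_k\in(1,2]$ is conjugate to $kq+2$. Rescale the associated operators to have norms at most $2^{-k}$ and add them. This proves the first assertion.

The second follows from Theorem~\ref{thm:sets}(a), applied with $n\ge2$. Since $p_n\to1$, Theorem~\ref{thm:sets}(b) and Corollary~\ref{cor:super} show that $U_\kappa$ and $V_\kappa$ have no superreflexive generator when $\kappa\ge\aleph_\omega$.
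\end{proof}

\section{Sharpness of the exponents}\label{sec:sharp}

Fix an infinite cardinal $\kappa$, and let $S$ be the set of its nonempty finite subsets. Let $G=\{-1,1\}^\kappa$ carry its Haar probability measure, and let $w_\sigma(g)=\prod_{\xi\in\sigma}g_\xi$, $\sigma\in S$, be the Walsh functions. For disjoint sets $F_1,\dots,F_n\subset\kappa$ we identify $F_1\times\dots\times F_n$ with a subset of $S$. If each $F_j$ has $m$ elements, we call this product an \emph{$m$-box of order $n$}.

We need a version of a classical polarized partition relation.

\begin{lemma}\label{lem:box}
Let $I_1,\dots,I_n\subset\kappa$ be disjoint, with $|I_j|=\aleph_j$. If $I_1\times\dots\times I_n=\bigcup_{k\ge1}S_k$, then some $S_k$ contains $m$-boxes of order $n$ for all $m$.
\end{lemma}

\begin{proof}
It is enough to show that for any positive integers $m_k$, some $S_k$ contains an $m_k$-box. For $n=1$, some $S_k$ is infinite. Let $n>1$. For each $\xi\in I_n$, the inductive hypothesis gives an index $k$ and an $m_k$-box $B\subset I_1\times\dots\times I_{n-1}$ with $B\times\{\xi\}\subset S_k$. There are only $\aleph_{n-1}$ pairs $(k,B)$, so one pair serves for infinitely many $\xi$.
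\end{proof}

\begin{lemma}\label{lem:obstruction}
Let $\kappa\ge\aleph_n$, and let $(e_\sigma,e^*_\sigma)_{\sigma\in S}$ be a linearly dense biorthogonal system in a Banach space $E$. Assume that for each $g\in G$ the formula $\tau_ge_\sigma=w_\sigma(g)e_\sigma$ defines an isometry of $E$. Assume also that there is $c>0$ such that every $m$-box $B$ of order $n$ satisfies
\begin{equation}\label{eq:boxnorm}
 \Big\|\sum_{\sigma\in B}e_\sigma\Big\|\ge\frac{c\,m^{n-1/q}}{(1+\log m)^2}.
\end{equation}
If $\ell_r(\Lambda)$ generates $E$, then $r\le p_n$.
\end{lemma}

\begin{proof}
Let $T:\ell_r(\Lambda)\to E$ have dense range, and let $z_\lambda$ be the image of the $\lambda$-th unit vector. For each $\sigma$ choose $\lambda(\sigma)$ with $b_\sigma:=e^*_\sigma(z_{\lambda(\sigma)})\ne0$. Every vector of $E$ has countably many nonzero coordinates, so the map $\lambda(\cdot)$ is countable-to-one. Hence $S$ splits into countably many sets, on each of which $\lambda(\cdot)$ is injective and $|b_\sigma|$ is bounded below. By Lemma~\ref{lem:box}, one of these sets contains $m$-boxes of order $n$ for all $m$. Let $|b_\sigma|\ge b>0$ on that set, and let $B$ be such a box.

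For $z\in E$, the map $g\mapsto\tau_gz$ is norm continuous and $\int_Gw_\sigma(g)\tau_gz\,dg=e^*_\sigma(z)e_\sigma$. Both facts are clear for finitely supported $z$ and extend by density. Therefore
\[
 \Big\|\sum_{\sigma\in B}e_\sigma\Big\|
 =\Big\|\int_G\tau_g\Big(\sum_{\sigma\in B}w_\sigma(g)b_\sigma^{-1}z_{\lambda(\sigma)}\Big)\,dg\Big\|
 \le b^{-1}\|T\|\,m^{n/r}.
\]
Comparing with \eqref{eq:boxnorm} as $m\to\infty$ gives $1/r\ge1-1/(nq)=1/p_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}(b)]
Both spaces will have a linearly dense biorthogonal system indexed by $S$, and hence density $\kappa$. We verify the hypotheses of Lemma~\ref{lem:obstruction} for every $n$, together with the other stated properties.

\smallskip
\emph{The space $U_\kappa$.} Complete $c_{00}(S)$ in the norm
\[
 \|x\|=\sup_{F\in S}|F|^{-1/q}\sum_{\sigma\subset F}|x_\sigma| .
\]
The unit vectors form a $1$-unconditional basis $M=\{e_\sigma\}$ contained in the unit ball, so each $\tau_g$ is an isometry. For an $m$-box of order $n$, the choice $F=F_1\cup\dots\cup F_n$ gives the lower bound $(nm)^{-1/q}m^n$. This proves \eqref{eq:boxnorm}.

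Suppose that $x$ is supported on subsets of a finite set $H$, and that $\sigma\not\subset H$. Then
\begin{equation}\label{eq:newvertex}
 \|x+te_\sigma\|\le\big\|(\|x\|,|t|)\big\|_p .
\end{equation}
Indeed, a set $F\not\supset\sigma$ contributes at most $\|x\|$ to the supremum. If $F\supset\sigma$, then $|F\cap H|\le|F|-1$, so the sum over subsets of $F$ is at most $(|F|-1)^{1/q}\|x\|+|t|$. H\"older's inequality now gives \eqref{eq:newvertex}.

By \eqref{eq:newvertex}, every sequence of distinct vectors $e_\sigma$ has a subsequence with an upper $\ell_p$-estimate. Hence every such sequence is weakly null, $M\cup\{0\}$ is weakly compact, and $U_\kappa$ is WCG.

Next we check \eqref{eq:flat} with $c=1$. Let $f\in U_\kappa^*$, let $(f_k)$ be weak$^*$ null, and put $b=\limsup|f_k|_M$. If $b=0$, use the weak$^*$ lower semicontinuity of the norm. Otherwise pass to a subsequence and choose distinct $\sigma_k$ and unimodular $\theta_k$ with $\theta_kf_k(e_{\sigma_k})\to b$. Let $x$ be a finitely supported unit vector, and let $s,t\ge0$ with $\|(s,t)\|_p=1$. By \eqref{eq:newvertex}, $\|sx+t\theta_ke_{\sigma_k}\|\le1$ for large $k$. Since $f(e_{\sigma_k})\to0$ and $f_k(x)\to0$, we obtain
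\[
 \liminf_k\|f+f_k\|\ge s\operatorname{Re}f(x)+tb .
\]
The supremum of the right-hand side over $x$, $s$ and $t$ is $(\|f\|^q+b^q)^{1/q}$.

Finally, any separable subspace of $U_\kappa$ lies in $E=\overline{\spn}\{e_\sigma:\sigma\subset J\}$ for some countable $J\subset\kappa$. Let $W\subset B_{E^*}$ consist of the functionals $k^{-1/q}\sum_{\sigma\in\mathcal A}e^*_\sigma$, where $k\ge1$ and $\mathcal A\subset S$ is a family of subsets of $J$ with $|\bigcup\mathcal A|\le k$. For fixed $k$ these functionals form a pointwise compact set, and their coordinates tend uniformly to $0$ as $k\to\infty$. So $W$ is countable and weak$^*$ compact. Since $\|x\|\le4\sup_{f\in W}|f(x)|$ on $E$, the space $E$ embeds in $C(W)$ and has separable dual. Thus $U_\kappa$ is Asplund.

\smallskip
\emph{The space $V_\kappa$.} Let $1<p\le2$, and complete the span of $M=\{w_\sigma:\sigma\in S\}$ in the norm
\[
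 \|x\|=\Big(\sum_{j\ge1}j^{-2}\,2^{-j(p-1)}\|x\|_{L^{2^j}(G)}^p\Big)^{1/p}.
\]
The set $M$ is bounded. The norm dominates a multiple of the $L^2$ norm, so the Walsh coefficients are continuous. The maps $\tau_g$ are translations and hence isometries.

For an $m$-box $B$ of order $n$, the function $\sum_{\sigma\in B}w_\sigma$ equals $m^n$ on a set of measure at least $2^{-nm}$. Choose $j\ge1$ with $m\le2^j\le2m$. The $L^{2^j}$ norm of this function is at least $2^{-n}m^n$. Its norm in $V_\kappa$ is therefore at least $j^{-2/p}(2m)^{-1/q}2^{-n}m^n$, which proves \eqref{eq:boxnorm}.

It remains to estimate $\rho_M$. We claim that, for $r\ge2$ and $x,y\in L^r$,
\begin{equation}\label{eq:Lr}
 \tfrac12\big(\|x+y\|_r^p+\|x-y\|_r^p\big)\le\|x\|_r^p+3r^{p-1}\|y\|_r^p .
\end{equation}
If $\|x\|_r\le r\|y\|_r$, the mean value theorem gives
\[
 \|x\pm y\|_r^p\le\|x\|_r^p+p(r+1)^{p-1}\|y\|_r^p,
\]
which suffices. If $\|x\|_r>r\|y\|_r$, we use the inequality
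\[
 \tfrac12\big(\|x+y\|_r^2+\|x-y\|_r^2\big)\le\|x\|_r^2+(r-1)\|y\|_r^2
\]
from \cite{BCL}. By concavity of $s\mapsto s^{p/2}$, the left-hand side of \eqref{eq:Lr} is at most
\[
 \big(\|x\|_r^2+r\|y\|_r^2\big)^{p/2}
 \le\|x\|_r^p+r\|x\|_r^{p-2}\|y\|_r^2
 \le\|x\|_r^p+r^{p-1}\|y\|_r^p .
\]
This proves the claim.

Apply \eqref{eq:Lr} with $r=2^j$ and $y=tw_\sigma$, multiply by $j^{-2}2^{-j(p-1)}$, and sum over $j$. Since $3\sum j^{-2}<5$, we get
\[
 \tfrac12\big(\|x+tw_\sigma\|^p+\|x-tw_\sigma\|^p\big)\le\|x\|^p+5t^p ,
\]
first on the span of $M$ and then on $V_\kappa$ by density. Hence $\rho_M(t)\le(1+5t^p)^{1/p}-1\le5t^p$. Lemma~\ref{lem:obstruction} now completes the proof for both spaces.
\end{proof}

\end{document}
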